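\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Linv}{\underline{\mathcal{L}}^{-1}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\title[Microlocal estimates for $\Phi^4_3$]{A short proof of the microlocal estimates for $\Phi^4_3$\\ on closed Riemannian manifolds}
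\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailleul, Dang, Ferdinand and T\^o estimated the scaling exponents and wavefront sets of the four kernels that make up the Feynman amplitudes of the $\Phi^4_3$ model on a closed Riemannian manifold. We give a short and self-contained proof of their theorem. Each kernel is obtained by applying a differential operator to a locally integrable function with symbol-type bounds, so one integration by parts treats all four. The heat kernel bounds come from commutators with the resolvent. No parametrix, heat calculus or parabolic calculus is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dynamical $\Phi^4_3$ equation
\[
(\partial_t+1-\Delta)u=-u^3+\sqrt2\,\xi,
\]
driven by spacetime white noise, is one of the singular stochastic PDEs made accessible by the works of Hairer \cite{Hairer} and Gubinelli, Imkeller \& Perkowski \cite{GIP}. Bailleul, Dang, Ferdinand \& T\^o \cite{BDFT1} solved it on any closed Riemannian $3$-manifold and obtained a $\Phi^4_3$ measure as an invariant measure of the dynamics. Their renormalization takes as input microlocal estimates on four kernels, which form Theorem 1.1 of the companion paper \cite{BDFT2}.

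We prove that theorem again, by a more direct route. Beyond calculus and Fourier analysis we use only the spectral theorem, elliptic regularity, Sobolev's inequality and smooth dependence for ordinary differential equations.

\medskip

\noindent{\it \S1 -- The kernels.} Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $3$. Put $P=1-\Delta$ and let $E_t(x,y)$ be the kernel of $e^{-tP}$. The Littlewood-Paley blocks on $\bbR^3$ are the convolutions with functions $\eta_k$, where $\eta_0$ is Schwartz and
\[
\eta_k=2^{3k}\eta(2^k\cdot)\quad(k\geqslant1),\qquad \widehat\eta\in C_c^\infty(\bbR^3\setminus\{0\}).
\]
In a chart $U_i\subset M$, the projectors $P^i_k$ and $\widetilde P^i_k$ of \cite{BDFT2} are these convolutions, multiplied on both sides by cut-offs in $C_c^\infty(U_i)$ that do not depend on $k$.

\begin{defi*}
For $1\leqslant p\leqslant3$ and $0\leqslant r\leqslant1$, set
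\begin{align*}
\Linv&=\mathbf 1_{t>s}\,E_{t-s}(x,y),
&G_r^{(p)}&=\Big(\big\{e^{-(|t-s|+2r)P}P^{-1}\big\}(x,y)\Big)^p,\\
\Delta\Linv&=\Delta_x\big(\Linv\big),
&[\odot_i]&=\sum_{|k-\ell|\leqslant1}P_k^i(x,y)\,\widetilde P_\ell^i(y,z).
\end{align*}
The kernel $[\odot_i]$ is a distribution on $M^3$ and the others are distributions on $\bbR^2\times M^2$. The derivative and the series are taken in the sense of distributions.
\end{defi*}

Here $G_r^{(1)}$ is the covariance of the stationary solution of the linear equation driven by the regularized noise $\sqrt2\,e^{-rP}\xi$. The kernels are singular along
\[
\cY_2=\{t=s,\ x=y\},\qquad \cH=\{t=s\},\qquad \cY_3=\{x=y=z\}.
\]

\medskip

\noindent{\it \S2 -- Scaling and wavefront sets.} Let $X$ be $M^2$ or $M^3$, let $Y\subset X$ be the diagonal, and let $\mathcal I$ be the ideal of smooth functions vanishing on $Y$. A vector field $\rho_X$ defined near $Y$ is a \emph{scaling field} if $\rho_Xf-f\in\mathcal I^2$ for all $f\in\mathcal I$. The scaling fields for $\cY_3$ are the fields $\rho=\rho_{M^3}$, and those for $\cY_2$ are the fields $\rho=2(t-s)\partial_t+\rho_{M^2}$. We write
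\[
\phi_\lambda=e^{(\log\lambda)\rho},\qquad 0<\lambda\leqslant1.
\]
Scaling takes place on an open set $\cU$ that is stable under this semiflow and is attracted by it to $\cY_2$, respectively $\cY_3$. One may take the whole basin of attraction.

Let $\Gamma\subset T^*\cU\setminus0$ be a closed conic set. A family of distributions $T$ is bounded in $\cD'_\Gamma(\cU)$ if it is bounded in $\cD'(\cU)$ and the seminorms
\begin{equation}\label{EqSeminorm}
\sup_{\xi\in C}\,(1+|\xi|)^n\,\big|\big\langle T,\chi e^{-i\xi\cdot\kappa}\big\rangle\big|
\end{equation}
are bounded on it. Here $n\in\mathbb N$, $\kappa$ is a chart, $\chi$ is a test function in that chart, and $C$ is a closed cone such that $\supp\chi\times C$ does not meet $\Gamma$. Following \cite{BDFT2}, we say that $T$ has \emph{scaling exponent $a$ and wavefront set $\Gamma$}, and write $T\in\cS^a_\Gamma(\cU)$, if
\[
\big(\lambda^{-a}\phi_\lambda^*T\big)_{0<\lambda\leqslant1}\ \text{ is bounded in }\cD'_\Gamma(\cU).
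\]

\medskip

\noindent{\it \S3 -- The estimates.} The result is the following.

\begin{thm}[{\cite[Theorem 1.1]{BDFT2}}]\label{ThmMain}
For every scaling field and every $\cU$ as above:
\begin{itemize}
\item[--] $\Linv\in\cS^{-3}_\Gamma(\cU)$ with $\Gamma=N^*\cY_2$;
\item[--] $\Delta\Linv\in\cS^{-5}_\Gamma(\cU)$ with $\Gamma=N^*\cY_2$;
\item[--] $G_r^{(p)}\in\cS^{-p}_\Gamma(\cU)$ with $\Gamma=N^*\cH\cup N^*\cY_2$, uniformly in $r\in[0,1]$;
\item[--] $[\odot_i]\in\cS^{-6}_\Gamma(\cU)$ with $\Gamma=N^*\cY_3$.
\end{itemize}
The wavefront set of each kernel lies in $\Gamma$ over the whole ambient manifold. If $K$ is one of the first three kernels and $a$ is its scaling exponent, then locally, for $\sigma=\sqrt{|t-s|}>0$ and uniformly in $r$,
\begin{equation}\label{EqDiag}
|\partial_{t,s}^\gamma\partial_{x,y}^\alpha K|\lesssim(\sigma+|x-y|)^{a-2|\gamma|-|\alpha|},\qquad
|\partial_\sigma^j\partial_{x,y}^\alpha K|\lesssim(\sigma+|x-y|)^{a-j-|\alpha|}.
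\end{equation}
Away from $\cY_3$ one has $|\partial^\alpha_{x,y,z}[\odot_i]|\lesssim(|x-y|+|y-z|)^{-6-|\alpha|}$.
\end{thm}

In \cite{BDFT2} the diagonal bounds are written with the symbols $\partial_{\sqrt t},\partial_{\sqrt s}$. The two inequalities \eqref{EqDiag} are the two forms that these bounds take in Section 4 of that paper.

The proof uses one class of functions, called $\cK^b(\cZ)$ in Definition \ref{DefK}. Its elements are smooth outside $\cZ$, have size $(\text{distance to the diagonal})^b$, and lose nothing when differentiated along the diagonal. The kernels $\Delta\Linv$ and $[\odot_i]$ sit exactly at the exponents where such a power stops being integrable. The point is that both are second derivatives of integrable functions of the class.

\begin{proof}
By Lemmas \ref{LemPropagators} and \ref{LemResonant}, each kernel has the form $DF$, up to a smooth function in the case of $[\odot_i]$. Here $F\in\cK^b(\cZ)$, and $D$ is a differential operator of order $m$ in the space variables:
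\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\text{kernel}&F&b&\cZ&m\\ \hline
\Linv&\Linv&-3&\cY_2&0\\
\Delta\Linv&\Linv&-3&\cY_2&2\\
G_r^{(p)}&G_r^{(p)}&-p&\cH&0\\
{[\odot_i]}&T&-4&\cY_3&2
\end{array}
\]
The bounds on $G_r^{(p)}$ are uniform in $r$. In the first three rows $b>-5$, and in the last $b>-6$. Proposition \ref{PropCriterion} therefore applies and gives the microlocal statements, with $a=b-m$. It also applies to the smooth remainder, which lies in $\cK^{-4}(\cY_3)$, with the identity regarded as an operator of order at most $2$.

Outside $\cZ$, the rules \eqref{EqRules} give $DF\in\cK^{a}(\cZ)$. This contains the first inequality in \eqref{EqDiag} and the bound on $[\odot_i]$. The second inequality follows from the first, because on functions of $t-s$ the operator $\partial_\sigma^j$ is a linear combination of the $\sigma^{2l-j}\partial_t^l$ with $j/2\leqslant l\leqslant j$.
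\end{proof}

Section \ref{SectionCriterion} shows how pointwise bounds give microlocal ones. Section \ref{SectionHeat} proves the pointwise bound on the heat kernel, and Section \ref{SectionKernels} fills in the table above.

\subsection*{Related works}
The statement is due to Bailleul, Dang, Ferdinand \& T\^o, and the individual tools used here are classical. Our contribution is the shorter argument.
\begin{itemize}
\item The proof in \cite[Section 4]{BDFT2} quotes the description of $E_t$ by the heat calculus of Melrose \cite{Melrose} and Grieser \cite{Grieser}, and builds a parabolic calculus on it. It treats $[\odot_i]$ separately, by estimating a triple Fourier transform on cones and then resumming the rescaled series. These steps are not needed here. We keep three ideas from that paper: bounds stable under vector fields tangent to the diagonal, the formula $e^{-tP}P^{-1}=\int_t^\infty e^{-uP}\rmd u$, and the rescaling of the operator $\Delta$ in $\Delta\Linv$. We do not discuss the paradifferential results or the composition theorem of \cite{BDFT2}.

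\item Proposition \ref{PropHeat} is known, being a consequence of the heat parametrix. Our proof follows the commutator method of Beals \cite{Beals}. Commutators with functions were used for kernel bounds by McIntosh \& Nahmod \cite{MN} and by ter Elst \& Ouhabaz \cite{EO}. Estimating commutators of a resolvent in rescaled Sobolev norms is a technique of Bismut \& Lebeau \cite{BL}; see also \cite{KMM}.

\item Testing with tangent vector fields is the standard approach to conormal distributions \cite[Section 18.2]{Hormander}. Microlocal scaling comes from Brunetti \& Fredenhagen \cite{BF} and Dang \cite{Dang}, and was applied to stochastic PDEs in \cite{DDRZ}. Lemma \ref{LemNormalForm} and its proof are those of Bursztyn, Lima \& Meinrenken \cite{BLM}; see also \cite{Dang} and \cite[Theorem 3.2]{Meinrenken}.
\end{itemize}

\medskip

\noindent\textit{Notation -- Implicit constants may depend on the orders of differentiation, on the charts and on a compact set. They never depend on $\lambda$ or $r$.}

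\section{Microlocal estimates from pointwise bounds}\label{SectionCriterion}

We treat two settings together:
\[
(\cX,\cY,Q)=(\bbR^2\times M^2,\ \cY_2,\ 5)\qquad\text{and}\qquad(\cX,\cY,Q)=(M^3,\ \cY_3,\ 6).
\]
Formulas are written for the first; for the second, delete the time variables. The singular set $\cZ$ is either $\cY$ or, in the first setting, $\cH$.

\subsection{The class \texorpdfstring{$\cK^b(\cZ)$}{K}}
A chart $(y,h)$ of $X$ is \emph{adapted} if $Y$ is given in it by $h=0$. We complete it with the coordinates $s$ and $\tau=t-s$, and set
\[
\sfd=\sqrt{|\tau|}+|h|,\qquad \delta_\lambda(s,\tau,y,h)=(s,\lambda^2\tau,y,\lambda h).
\]
The function $\sfd^b$ is locally integrable when $b>-Q$.

\begin{defi}\label{DefK}
A smooth function $F$ on $\cX\setminus\cZ$ belongs to $\cK^b(\cZ)$ if it depends on time only through $\tau$ and if, in every chart of some adapted atlas,
\begin{equation}\label{EqK}
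\big|\partial_\tau^j\partial_h^\alpha\partial_y^\beta F\big|\lesssim\sfd^{\,b-2j-|\alpha|}\qquad\text{for all }j,\alpha,\beta.
\end{equation}
The constants are uniform on $L\setminus\cZ$ for each compact subset $L$ of the chart. A family is bounded in $\cK^b(\cZ)$ if the same constants serve for all its members.
\end{defi}

In a fixed chart, the definition and Leibniz's rule give
\begin{equation}\label{EqRules}
\begin{gathered}
C^\infty(X)\subset\cK^0,\qquad h^j\in\cK^1,\qquad \cK^b\subset\cK^{b'}\ \ (b'\leqslant b),\qquad\cK^b\cdot\cK^{b'}\subset\cK^{b+b'},\\
\partial_y\cK^b\subset\cK^b,\qquad\partial_h\cK^b\subset\cK^{b-1},\qquad\partial_\tau\cK^b\subset\cK^{b-2}.
\end{gathered}
\end{equation}
Let $(y',h')$ be another adapted chart. Then $|h'|\simeq|h|$ on compact subsets of the overlap. The fields $\partial_{y'}$ are tangent to $Y$, so they are combinations of the $\partial_{y^j}$ and the $h^j\partial_{h^k}$ with smooth coefficients, and they preserve $\cK^b$. The fields $\partial_{h'}$ map $\cK^b$ to $\cK^{b-1}$. Hence \emph{the bounds \eqref{EqK} hold in every adapted chart}, uniformly over bounded families.

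\subsection{Scaling fields}
We may thus choose the chart to suit the scaling field.

\begin{lemm}[\cite{BLM}]\label{LemNormalForm}
Every point of $\cU$ lies in an adapted chart that is stable under $\delta_\lambda$ for $0\leqslant\lambda\leqslant1$ and in which $\phi_\lambda=\delta_\lambda$.
\end{lemm}

\begin{proof}
The flow sends $(s,\tau)$ to $(s,\lambda^2\tau)$, so we work on $X$. Let the orbit of $q$ tend to $q_0\in Y$. In an adapted chart at $q_0$, the definition of a scaling field gives
\[
\rho_X=h\cdot\partial_h+v\cdot\partial_y+w\cdot\partial_h,\qquad v=O(|h|),\quad w=O(|h|^2).
\]
Write $\phi_\lambda(y_1,h_1)=(y_\lambda,\lambda h_\lambda)$. The flow equation becomes
\[
\partial_\lambda y_\lambda=\lambda^{-1}v(y_\lambda,\lambda h_\lambda),\qquad
\partial_\lambda h_\lambda=\lambda^{-2}w(y_\lambda,\lambda h_\lambda).
\]
The right sides are smooth up to $\lambda=0$ and vanish when $h_\lambda=0$. So for initial data near $q_0$ the solution extends to $\lambda=0$, and $\Theta=\lim_{\lambda\to0}\delta_\lambda^{-1}\phi_\lambda$ is a local diffeomorphism fixing $Y$ pointwise. It is therefore an adapted chart. The semigroup law gives $\Theta\phi_\mu=\delta_\mu\Theta$, so $\rho_X=h\cdot\partial_h$ in this chart. Restrict it to a product of two balls $O$ centred at $q_0$, and pick $\mu$ with $\phi_\mu(q)\in O$. The chart $\delta_\mu^{-1}\Theta\phi_\mu$ on $\phi_\mu^{-1}(O)$ extends $\Theta|_O$ and has the required properties.
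\end{proof}

\subsection{The criterion}
For $b>-Q$, the elements of $\cK^b(\cZ)$ are locally integrable and we view them as distributions on $\cX$.

\begin{prop}\label{PropCriterion}
Let $F\in\cK^b(\cZ)$ with $b>-Q$. Let $D$ be a differential operator on $X$ of order at most $m$, and put $\Gamma=N^*\cY\cup N^*\cZ$. Then $\mathrm{WF}(DF)\subset\Gamma$ and $DF\in\cS^{b-m}_\Gamma(\cU)$, uniformly for $F$ in a bounded family.
\end{prop}

\begin{proof}
By a partition of unity we may work in a chart of Lemma \ref{LemNormalForm}. Write $D=\sum c_{\alpha\beta}\,\partial_h^\alpha\partial_y^\beta$. Then
\[
\lambda^{m-b}\phi_\lambda^*(DF)=D_\lambda F_\lambda,\qquad
F_\lambda=\lambda^{-b}F\circ\delta_\lambda,\qquad
D_\lambda=\sum\lambda^{m-|\alpha|}(c_{\alpha\beta}\circ\delta_\lambda)\,\partial_h^\alpha\partial_y^\beta.
\]
The coefficients of $D_\lambda$ are bounded in $C^\infty$. Since $\sfd\circ\delta_\lambda=\lambda\sfd$, the functions $F_\lambda$ satisfy \eqref{EqK} uniformly in $\lambda$. In particular they are bounded in $L^1_{\rm loc}$, so $D_\lambda F_\lambda$ is bounded in $\cD'$.

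To each point $q$ attach the following coordinate vector fields:
\[
\partial_s,\partial_y\ \text{ if }q\in\cY;\qquad
\partial_s,\partial_y,\partial_h\ \text{ if }q\in\cZ\setminus\cY;\qquad
\partial_s,\partial_y,\partial_h,\partial_\tau\ \text{ if }q\notin\cZ.
\]
The fibre $\Gamma_q$ consists of the nonzero covectors that annihilate these fields. If $W$ is one of them, then near $q$:
\begin{enumerate}
\item[(i)] for each $j$, the functions $W^jF_\lambda$ are bounded in $L^1$, since they are $O(\sfd^b)$ in the first case and $O(1)$ in the other two;
\item[(ii)] almost every integral line of $W$ avoids $\cZ$, so integration by parts along $W$ produces no term on $\cZ$.
\end{enumerate}

Now fix a seminorm \eqref{EqSeminorm} and put $\varphi=\xi\cdot\kappa$. For $q\in\supp\chi$ and $\xi\in C\setminus\{0\}$ we have $\rmd\varphi(q)\notin\Gamma_q$, so $W\varphi(q)\neq0$ for some field $W$ attached to $q$. By compactness we can split $C$ into finitely many cones, and then $\chi$ by a partition of unity. This reduces us to the case where one field $W$ satisfies (i), (ii) and $|W\varphi|\gtrsim|\xi|$ on a neighbourhood of $\supp\chi$, for all $\xi\in C$. Transposing $D_\lambda$ gives, for $|\xi|\geqslant1$,
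\[
\big\langle D_\lambda F_\lambda,\chi e^{-i\varphi}\big\rangle=\int F_\lambda\,\chi_{\lambda,\xi}\,e^{-i\varphi},
\]
where $\chi_{\lambda,\xi}$ is supported in $\supp\chi$ and is $O(|\xi|^m)$ with all its derivatives. Use $e^{-i\varphi}=i(W\varphi)^{-1}We^{-i\varphi}$ and integrate by parts $m+n$ times. As $(W\varphi)^{-1}$ is $O(|\xi|^{-1})$ with all its derivatives,
\[
\big|\big\langle D_\lambda F_\lambda,\chi e^{-i\varphi}\big\rangle\big|
\lesssim|\xi|^{-n}\sum_{j\leqslant m+n}\|W^jF_\lambda\|_{L^1(\supp\chi)}\lesssim|\xi|^{-n}.
\]
The range $|\xi|\leqslant1$ is covered by the bound in $\cD'$. This proves $DF\in\cS^{b-m}_\Gamma(\cU)$, with constants controlled by those of \eqref{EqK}. The same computation with $\lambda=1$ works in any adapted chart and gives $\mathrm{WF}(DF)\subset\Gamma$ on all of $\cX$.
\end{proof}

It matters that $\partial_y$ costs nothing in \eqref{EqK}; bounds of the type \eqref{EqDiag} alone would not suffice. On $\bbR_y\times\bbR_h$, take $F=\sum_{k\geqslant0}f(2^kh)\cos(2^ky)$ with $0\neq f\in C_c^\infty((1,2))$. Then $|\partial^\alpha F|\lesssim|h|^{-|\alpha|}$, but $F(y,2^{-k}h)=f(h)\cos(2^ky)$ is unbounded in $C^1$ on $\{1<h<2\}$.

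\section{Commutator estimates for the heat operator}\label{SectionHeat}

Multiplying a kernel by $x-y$, or differentiating it along the diagonal, amounts to taking a commutator. We bound the commutators of the heat operator through those of the resolvent, and then pass to kernels by Sobolev's inequality.

\subsection{Commutators in rescaled Sobolev norms}
For $0<\lambda\leqslant1$ and $k\in\mathbb Z$ set
\[
A=\lambda^2P,\qquad\|u\|_k=\|(1+A)^ku\|_{L^2(M)}.
\]
The norms of indices $k$ and $-k$ are dual. The spectral theorem and the elliptic estimate $\|P^{j/2}u\|_{L^2}\simeq\|u\|_{H^j}$ give
\begin{equation}\label{EqNorms}
\|u\|_k\simeq\sum_{j=0}^{2k}\lambda^j\|u\|_{H^j}\qquad(k\geqslant0).
\end{equation}
Hence, if $0\leqslant j\leqslant2$ and $D$ is a differential operator of order at most $j$,
\begin{equation}\label{EqDiff}
\|\lambda^jDu\|_k\lesssim\|u\|_{k+1}\qquad(k\in\mathbb Z).
\end{equation}
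For $k\geqslant0$ this is read from \eqref{EqNorms}. For $k<0$ it is dual to the same estimate for $D^*$ at the index $-k-1\geqslant0$.

An \emph{iterated commutator} of an operator $B$ on $C^\infty(M)$ will mean $[Z_1,[Z_2,\dots[Z_n,B]\dots]]$, with $n\geqslant0$. Each $Z_l$ is either a smooth vector field $V$ or the multiplication by $f/\lambda$ with $f\in C^\infty(M)$, where $V$ and $f$ do not depend on $\lambda$.

\begin{lemm}\label{LemCommutators}
Every iterated commutator $B$ of $e^{-A}$ satisfies $\|Bu\|_k\lesssim\|u\|_{-k}$ for all $k\geqslant1$.
\end{lemm}

\begin{proof}
Say that a family of operators has \emph{degree $l$} if each of its iterated commutators is bounded from $\|\cdot\|_{k+l}$ to $\|\cdot\|_k$ for every $k\in\mathbb Z$, uniformly in $\lambda$. By Leibniz's rule, degrees add under composition.

Consider an operator $\lambda^jD$ as in \eqref{EqDiff}. Its commutator with $V$ has the same form. Its commutator with $f/\lambda$ has this form with $j-1$ in place of $j$, and vanishes if $j=0$. So $A$ has degree $1$.

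Let $\mathcal C$ be the contour $\{\operatorname{Re}\zeta=|\operatorname{Im}\zeta|-1\}$, run counterclockwise around $[0,\infty)$. For $\zeta\in\mathcal C$ and $\mu\geqslant0$ we have $|\zeta-\mu|\geqslant(1+\mu)/\sqrt2$. Thus $R_\zeta=(\zeta-A)^{-1}$ satisfies $\|R_\zeta u\|_{k+1}\leqslant\sqrt2\,\|u\|_k$. Since
\[
[Z,R_\zeta]=R_\zeta[Z,A]R_\zeta,
\]
an iterated commutator of $R_\zeta$ is a finite sum of products $R_\zeta A_1R_\zeta\cdots A_jR_\zeta$, where the $A_l$ are iterated commutators of $A$. So $R_\zeta$ has degree $-1$, uniformly in $\zeta\in\mathcal C$. The scalar factor in Cauchy's formula
\[
e^{-A/(2k)}=\frac1{2\pi i}\int_{\mathcal C}e^{-\zeta/(2k)}R_\zeta\,\rmd\zeta
\]
is integrable, so $e^{-A/(2k)}$ has degree $-1$ too. Its $2k$-th power $e^{-A}$ has degree $-2k$.
\end{proof}

\subsection{The heat kernel}
A chart $U$ of $M$ gives an adapted chart $(y,h)=(y,x-y)$ on $U\times U$. We allow $U$ to be disconnected, so these charts cover $M^2$.

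\begin{prop}\label{PropHeat}
On compact subsets of $U\times U$, for all $j,\alpha,\beta$, all $n\geqslant0$ and all $t>0$,
\begin{equation}\label{EqHeat}
\big|\partial_t^j\partial_h^\alpha\partial_y^\beta\,E_t(y+h,y)\big|\lesssim t^{n/2}\big(\sqrt t+|h|\big)^{-3-2j-|\alpha|-n}.
\end{equation}
\end{prop}

\begin{proof}
For $t\geqslant1$, the bound $P\geqslant1$ gives $\|P^le^{-tP}\|_{L^2\to L^2}\lesssim e^{-t}$ for every $l$. By Sobolev's inequality all derivatives of $E_t$ are then $O(e^{-t})$, which implies \eqref{EqHeat}. For $t\leqslant1$ it is enough to treat $j=0$, because $\partial_tE_t=-P_xE_t$ and $P_x$ is a second order operator in $\partial_h$ with smooth coefficients. Put $\lambda=\sqrt t$.

Apply Sobolev's inequality to $u(x+\lambda\,\cdot)$ on a small fixed ball and use \eqref{EqNorms}. For $2k>|\alpha|+3/2$ this gives
\[
|(\lambda\partial_x)^\alpha u(x)|\lesssim\lambda^{-3/2}\|u\|_k.
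\]
By duality, the Dirac mass at $y$ has $\|\cdot\|_{-k}$ norm $O(\lambda^{-3/2})$. Apply Lemma \ref{LemCommutators} to this Dirac mass: the kernel of any iterated commutator $B$ of $e^{-tP}$ satisfies
\begin{equation}\label{EqKernelB}
|(\lambda\partial_x)^\alpha B(x,y)|\lesssim\lambda^{-3}.
\end{equation}

Let $U'$ be a relatively compact open subset of $U$. Choose $V_l$ and $f_l$ on $M$ that equal $\partial_{x^l}$ and $x^l$ on $U'$. Write kernels on $U'\times U'$ with respect to Lebesgue measure. This multiplies $E_t$ by a smooth positive function of $y$, which does not affect \eqref{EqHeat}. The commutators $[V_l,B]$ and $[f_l/\lambda,B]$ then have kernels
\[
(\partial_{x^l}+\partial_{y^l})B(x,y)\qquad\text{and}\qquad\lambda^{-1}(x^l-y^l)B(x,y).
\]
In the variables $(y,h)$, the fields $\partial_x+\partial_y$ and $\partial_x$ become $\partial_y$ and $\partial_h$. So \eqref{EqKernelB} says that
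\[
\big|(\lambda\partial_h)^\alpha\big[(h/\lambda)^\gamma\,\partial_y^\beta E_t\big]\big|\lesssim\lambda^{-3}\qquad\text{for all }\alpha,\beta,\gamma.
\]
By Leibniz's rule and induction on $|\alpha|$, the same bound holds with $(h/\lambda)^\gamma$ placed to the left of $(\lambda\partial_h)^\alpha$. Therefore
\[
|\partial_h^\alpha\partial_y^\beta E_t|\lesssim\lambda^{-3-|\alpha|}(1+|h|/\lambda)^{-N}
\]
for every $N$. The choice $N=3+|\alpha|+n$ gives \eqref{EqHeat}.
\end{proof}

\section{Singularities of the propagators and of the resonant term}\label{SectionKernels}

It remains to justify the table in the proof of Theorem \ref{ThmMain}.

\subsection{The propagators}
Both statements below come directly from \eqref{EqHeat}.

\begin{lemm}\label{LemPropagators}
The kernel $\Linv$ belongs to $\cK^{-3}(\cY_2)$, and the family $(G_r^{(p)})_{0\leqslant r\leqslant1}$ is bounded in $\cK^{-p}(\cH)$.
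\end{lemm}

\begin{proof}
By \eqref{EqHeat} with $n=1$, all derivatives of $E_\tau$ tend to $0$ as $\tau\downarrow0$, locally uniformly on $\{h\neq0\}$. So $\Linv=\mathbf 1_{\tau>0}E_\tau$ is smooth outside $\cY_2$. The case $n=0$ is then \eqref{EqK} with $b=-3$.

Next, $G_r^{(1)}=\int_{|\tau|+2r}^\infty E_u\,\rmd u$. Hence
\[
\big|\partial_h^\alpha\partial_y^\beta G_r^{(1)}\big|\lesssim\int_{|\tau|}^\infty(\sqrt u+|h|)^{-3-|\alpha|}\,\rmd u\lesssim\sfd^{-1-|\alpha|}.
\]
For $\tau\neq0$ we have $\partial_\tau G_r^{(1)}=-\operatorname{sgn}(\tau)E_{|\tau|+2r}$. This is bounded in $\cK^{-3}(\cH)$ by \eqref{EqHeat} with $n=0$, since $\sqrt{|\tau|+2r}+|h|\geqslant\sfd$ and the exponents are negative. Thus $G_r^{(1)}$ is bounded in $\cK^{-1}(\cH)$. The product rule in \eqref{EqRules} gives the claim for its powers.
\end{proof}

\subsection{The resonant term}
Here we use that $\widehat\eta$ vanishes near the origin.

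\begin{lemm}\label{LemResonant}
The series defining $[\odot_i]$ converges in $\cD'(M^3)$, and $[\odot_i]=S+DT$, where $S$ is smooth, $T\in\cK^{-4}(\cY_3)$, and $D$ is a differential operator of order $2$.
\end{lemm}

\begin{proof}
On $U_i^3$ take the adapted chart $(y,h)$ with $h=(h',h'')=(x-y,y-z)\in\bbR^6$. Collecting the cut-offs and density factors into one function $\theta\in C_c^\infty(U_i^3)$, we have
\[
[\odot_i]=\theta\sum_{|k-\ell|\leqslant1}\eta_k(h')\eta_\ell(h'').
\]
The finitely many terms with $k\leqslant1$ add up to a smooth function $S$. For fixed $k\geqslant2$ the sum over $\ell$ is $2^{6k}f(2^kh)$, where
\[
f(h)=\eta(h')\sum_{l=-1}^{1}2^{3l}\eta(2^lh'').
\]
Since $\widehat f\in C_c^\infty(\bbR^6\setminus\{0\})$, we can write $f=\Delta_hw$, where $\Delta_h$ is the Laplacian of $\bbR^6$ and $w$ is the Schwartz function with $\widehat w=-|\xi|^{-2}\widehat f$. The series
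\[
T_0(h)=\sum_{k\geqslant2}2^{4k}w(2^kh)
\]
converges in $L^1(\bbR^6)$, its terms having norm $O(2^{-2k})$. Hence $\sum_{k\geqslant2}2^{6k}f(2^kh)$ converges to $\Delta_hT_0$ in the sense of distributions. For $h\neq0$, splitting the sum at $2^k|h|=1$ gives
\[
|\partial_h^\alpha T_0(h)|\lesssim\sum_{k\geqslant2}2^{k(4+|\alpha|)}(1+2^k|h|)^{-5-|\alpha|}\lesssim|h|^{-4-|\alpha|}.
\]
Choose $\widetilde\theta\in C_c^\infty(U_i^3)$ equal to $1$ near $\supp\theta$. Then $T=\widetilde\theta\,T_0$ and $D=\theta\Delta_h$, extended by zero to $M^3$, have the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFT1}
I. Bailleul, N.V. Dang, L. Ferdinand and T.D. T\^o. \emph{$\Phi^4_3$ measures on compact Riemannian $3$-manifolds.} arXiv:2304.10185, (2023).

\bibitem{BDFT2}
I. Bailleul, N.V. Dang, L. Ferdinand and T.D. T\^o. \emph{Global harmonic analysis for $\Phi^4_3$ on closed Riemannian manifolds.} arXiv:2306.07757, (2023).

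\bibitem{Beals}
R. Beals. \emph{Characterization of pseudodifferential operators and applications.} Duke Math. J., {\bf 44}:45--57, (1977).

\bibitem{BL}
J.-M. Bismut and G. Lebeau. \emph{Complex immersions and Quillen metrics.} Publ. Math. IH\'ES, {\bf 74}, (1991).

\bibitem{BF}
R. Brunetti and K. Fredenhagen. \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds.} Comm. Math. Phys., {\bf 208}:623--661, (2000).

\bibitem{BLM}
H. Bursztyn, H. Lima and E. Meinrenken. \emph{Splitting theorems for Poisson and related structures.} J. Reine Angew. Math., {\bf 754}:281--312, (2019).

\bibitem{Dang}
N.V. Dang. \emph{The extension of distributions on manifolds, a microlocal approach.} Ann. Henri Poincar\'e, {\bf 17}(4), (2016).

\bibitem{DDRZ}
C. Dappiaggi, N. Drago, P. Rinaldi and L. Zambotti. \emph{A microlocal approach to renormalization in stochastic PDEs.} arXiv:2009.07640, (2020).

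\bibitem{EO}
A.F.M. ter Elst and E.M. Ouhabaz. \emph{Analysis of the heat kernel of the Dirichlet-to-Neumann operator.} arXiv:1302.4199, (2013).

\bibitem{Grieser}
D. Grieser. \emph{Notes on heat kernel asymptotics.} Lecture notes, (2004).

\bibitem{GIP}
M. Gubinelli, P. Imkeller and N. Perkowski. \emph{Paracontrolled distributions and singular PDEs.} Forum Math. Pi, {\bf 3}, e6, (2015).

\bibitem{Hairer}
M. Hairer. \emph{A theory of regularity structures.} Invent. Math., {\bf 198}(2):269--504, (2014).

\bibitem{Hormander}
L. H\"ormander. \emph{The analysis of linear partial differential operators III.} Springer, (1985).

\bibitem{KMM}
Y.A. Kordyukov, X. Ma and G. Marinescu. \emph{Generalized Bergman kernels on symplectic manifolds of bounded geometry.} arXiv:1806.06401, (2018).

\bibitem{MN}
A. McIntosh and A. Nahmod. \emph{Heat kernel estimates and functional calculi of $-b\Delta$.} Math. Scand., {\bf 87}:287--319, (2000).

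\bibitem{Meinrenken}
E. Meinrenken. \emph{Euler-like vector fields, normal forms, and isotropic embeddings.} Indag. Math., {\bf 32}(1):224--245, (2021).

\bibitem{Melrose}
R. Melrose. \emph{The Atiyah-Patodi-Singer index theorem.} A K Peters, (1993).

\end{thebibliography}

\end{document}
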